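\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Self-similar blowup of the HL model]{A short proof of asymptotically self-similar blowup of the Hou--Luo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

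\begin{document}

\begin{abstract}
We prove without computer assistance that the Hou--Luo model forms a focusing, asymptotically self-similar singularity from smooth data with compactly supported vorticity. The profile is locally unique, and the density keeps exactly the critical H\"older regularity up to the blowup time. The main observation is that the profile equations preserve positive mixtures of the functions $x(r^2+x^2)^{-2}$, on which the Hilbert transform is explicit. This recovers the main theorem of Chen, Hou and Huang except for their numerical enclosure of the scaling exponent $\lam$, for which we obtain only $2<\lam\le 2\sqrt{1+\pi}$. Our stability statement has finite codimension, whereas theirs holds in a full ball.
\end{abstract}
\maketitle

\section{Introduction}

Luo and Hou \cite{LH1,LH2} observed numerically that a smooth axisymmetric solution of the 3D Euler equations in a cylinder appears to become singular at a stagnation point on the wall. To describe the flow along the wall, they introduced the system
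\begin{equation}\label{eq:HL}
\om_t+u\om_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=H\om,
\end{equation}
now called the HL model. Here $H\om(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{\om(y)}{x-y}\,dy$. Blowup for this model was first shown in \cite{CHKLSY}, by an argument that does not describe the singularity. Chen, Hou and Huang \cite{CHH} then proved asymptotically self-similar blowup. They used a numerically computed profile, weighted energy estimates with many optimized parameters, and interval arithmetic.

Our purpose is to prove the following theorem by hand. A precise version is Theorem \ref{thm2} in Section \ref{sec:outline}.

\begin{thm}\label{thm1}
For a family of data with $\om_0,\theta_{0,x}\in C_c^\infty$, the solution of \eqref{eq:HL} forms a focusing, asymptotically self-similar singularity at a finite time $T$, with length scale $(T-t)^\lam$ and
\[
2<\lam\le2\sqrt{1+\pi}<4.08 .
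\]
The profile is smooth and is the only one in a small energy ball. With $\gamma=\frac{\lam-2}{\lam}$, the norm $\|\theta(t)\|_{C^\gamma}$ stays bounded on $[0,T)$, while $\|\theta(t)\|_{C^\beta}\to\infty$ as $t\to T$ for every $\beta\in(\gamma,1]$.
\end{thm}

\noindent\textbf{What is not recovered.} Theorem \ref{thm1} falls short of \cite[Theorem 1]{CHH} in one assertion: we do not prove $|\lam-2.99870|\le6\cdot10^{-5}$, and we do not identify our profile with theirs. In addition, the refined statement \cite[Theorem 2]{CHH} gives stability in a full energy ball of explicit radius. We obtain stability of finite codimension, and our radii are not explicit.

\medskip
The closest earlier argument without a computer is spread over two papers. Huang, Qin, Wang and Wei \cite{HQWW} constructed an exact profile with $2<\lam<4.53$. They applied Schauder's theorem on a set defined by monotonicity, convexity, a slope condition and upper and lower barriers, each of which must be shown to be preserved. Starting from that profile, Huang and Li \cite{HL} obtained asymptotically self-similar blowup from $C_c^\infty$ data by a stability analysis of finite codimension. The main theorems of these papers contain neither the local uniqueness nor the H\"older estimates.

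Our proof has three components. The first is a new invariant class for the profile map of \cite{HQWW}. The fixed point is taken in the set of \emph{all} probability measures on $[0,\infty]$, so no barrier or shape condition has to be propagated, and the derivative bounds needed later can be read off from the representation. The second is a proof of local uniqueness, which reduces to elementary inequalities and analytic continuation in one parameter. To our knowledge, local uniqueness was previously known only with computer assistance. The third is a truncation of the profile, which uses a single energy estimate, with no modulation and no singular weight.

Several ideas are borrowed. The profile map \eqref{eq:map} and the use of Schauder's theorem come from \cite{HQWW}. Solving a renormalization equation in a class of Herglotz functions goes back to Epstein's work \cite{Ep} on the Feigenbaum equation. The truncation follows a known scheme (damping up to a compact operator, then Brouwer's theorem), used in \cite{MRRS} and, for this model, in \cite{HL}. The estimate of the velocity with weight $x^{-4}$, and the division by the profile in Section \ref{sec:hol}, come from \cite{CHH}. A computer-assisted contraction estimate around an exact profile of another model appears in \cite{Ch}. We use no result of these papers, and quote only textbook facts.

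Section \ref{sec:outline} states the precise result. Sections \ref{sec:profile} and \ref{sec:uni} construct the profile and prove its local uniqueness. Sections \ref{sec:lin}--\ref{sec:hol}, which do not depend on Section \ref{sec:uni}, treat linear stability, blowup and H\"older regularity. Section \ref{sec:con} contains concluding remarks, and the Appendix collects facts about $H$.

\section{Outline of the main ingredients}\label{sec:outline}

We write $D=x\pa_x$ and $\jx=(1+x^2)^{1/2}$. The functions $\om,\theta_x,u$ are always odd, so that
\begin{equation}\label{eq:BS}
u(x)=\frac1\pi\int_0^\infty\log\Big|\frac{x-y}{x+y}\Big|\,\om(y)\,dy .
\end{equation}
From now on, solutions of \eqref{eq:HL} carry the subscript $phy$.

\subsection{Dynamic rescaling formulation}
Fix $\lam$, let $\tau=-\log(1-t)$, and define $W=(W_1,W_2)$ by
\begin{equation}\label{eq:resc}
\om_{phy}(x,t)=\frac{1}{1-t}W_1\Big(\frac{x}{(1-t)^\lam},\tau\Big),\qquad
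\pa_x\theta_{phy}(x,t)=\frac1{(1-t)^2}W_2\Big(\frac{x}{(1-t)^\lam},\tau\Big).
\end{equation}
If $u$ is the velocity of $W_1$, then \eqref{eq:HL} becomes
\begin{equation}\label{eq:dyn}
\begin{aligned}
\pa_\tau W_1+(\lam x+u)\pa_xW_1&=-W_1+W_2,\\
\pa_\tau W_2+(\lam x+u)\pa_xW_2&=-(2+u_x)W_2 .
\end{aligned}
\end{equation}
A \emph{profile} is a solution $(\Om,\Theta,\lam)$ of
\begin{equation}\label{eq:prof}
(\lam x+U)\Om_x+\Om=\Theta_x,\qquad(\lam x+U)\Theta_x=(\lam-2)\Theta,
\end{equation}
where $U$ is the velocity of $\Om$. We require that $\Om\in C^1$ is odd and decays like some negative power of $|x|$, that $\Theta\in C^1$ is even with $\Theta(0)=0$, and that $\Theta_x/x$ has a finite nonzero limit at $0$. For a smooth profile, $\Psi=(\Om,V)$ with $V=\Theta_x$ is a steady state of \eqref{eq:dyn}. The dilations $(\Om(\ell x),\ell^{-1}\Theta(\ell x),\lam)$, $\ell>0$, are again profiles.

\subsection{Main result}
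Put $\vp=\jx^{-1+1/\lam}$ and $Z_j=\jx^j\pa_x^j$, and define
\[
\|w\|_\vp^2=\int_\R|w|^2\vp\,dx,\qquad\|w\|_k^2=\|w\|_\vp^2+\|Z_kw\|_\vp^2,\qquad\|f\|_Y=\sup_{x\ge0}\jx^{7/6}|f(x)| .
\]
Let $X_k$ be the Hilbert space of odd pairs with $\|w\|_k<\infty$, and $Y$ the space of continuous functions on $[0,\infty)$ with $\|f\|_Y<\infty$.

\begin{thm}\label{thm2}
There is a smooth profile $(\Om,\Theta,\lam)$ with the following properties.

(a) We have $2<\lam\le2\sqrt{1+\pi}$. For $x>0$, $\Om\asymp x\jx^{-1-1/\lam}$ and $V\asymp x\jx^{-1-2/\lam}$.

(b) There is $\eta>0$ such that every profile $(\tilde\Om,\tilde\Theta,\tilde\lam)$ with $\|(\tilde\Om-\Om)/x\|_Y<\eta$ is a dilation of $(\Om,\Theta,\lam)$. In particular $\tilde\lam=\lam$.

(c) There are $k\ge2$, constants $\e_0,\kappa,C>0$, and a finite dimensional space $E$ of odd $C_c^\infty$ pairs with the following property. For each odd $C_c^\infty$ pair $W_*$ with $\e=\|W_*-\Psi\|_{k+1}\le\e_0$, there is $W_0\in W_*+E$ whose solution of \eqref{eq:dyn} is global and obeys
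\begin{equation}\label{eq:conv}
\|W(\tau)-\Psi\|_{k+1}\le C\e e^{-\kappa\tau},\qquad\tau\ge0 .
\end{equation}
Such $W_*$ exist with $\e$ arbitrarily small.

(d) The corresponding solution of \eqref{eq:HL} blows up at $T=1$. With $\gamma=1-2/\lam$,
\[
\sup_{t<1}\|\theta_{phy}(t)\|_{C^\gamma}<\infty,\qquad\|\theta_{phy}(t)\|_{C^\beta}\gtrsim(1-t)^{-\lam(\beta-\gamma)}\quad(\gamma<\beta\le1,\ t\to1).
\]
\end{thm}

Part (b) implies uniqueness in an energy ball of the type used in \cite{CHH}. Indeed, let $F=\tilde\Om-\Om$ and
\[
\mathcal E^2=\int_0^\infty\big(F^2+(DF)^2\big)(x^{-4}+x^{-2/3})\,dx .
\]
The Sobolev inequality in the variable $\log x$ gives $|F/x|\lesssim\mathcal E\min(x^{1/2},x^{-7/6})$. So (b) applies when $\mathcal E$ is small, and $F_x(0)=0$ forces the dilation to be trivial. Thus Theorem \ref{thm2} implies Theorem \ref{thm1}.

\subsection{Main ingredient: mixtures of rational functions}
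If $\om=xf$ has velocity $u$, we write $Tf=u/x-u_x(0)$. Let $\cM$ be the set of probability measures on $[0,\infty]$. It is convex and weakly compact. For $\mu\in\cM$ and $x>0$, set
\[
f_\mu(x)=\int\frac{r^4}{(r^2+x^2)^2}\,d\mu(r),\qquad h_\mu(x)=\int\frac{rx^2}{2(r^2+x^2)}\,d\mu(r).
\]
Both kernels are continuous in $r\in[0,\infty]$. The function $h_\mu$ is nondecreasing, and $0\le h_\mu\le x/4$. By uniqueness for the Stieltjes transform, $\mu\mapsto f_\mu$ is injective. It is therefore a homeomorphism onto its image, for the topology of pointwise convergence. Let
\[
\cK=\{f_\mu:\mu(\{0\})=0\}=\{f_\mu:f_\mu(0+)=1\}.
\]
If $\mu(\{\infty\})=0$, then Lemma \ref{lem:T}(i) and Fubini's theorem give
\begin{equation}\label{eq:mass}
Tf_\mu=h_\mu,\qquad h_\mu(\infty)=\frac12\int r\,d\mu=\frac2\pi\int_0^\infty f_\mu\,dx\in[0,\infty].
\end{equation}

In this class, the nonlocal relation between $\om$ and $u$ yields \emph{pointwise} inequalities. Let $\om=xf_\mu$, $h=h_\mu$ and $P=\om-D\om$. Put $\vartheta=\arctan(x/r)$, $s=\sin\vartheta$, $c=\cos\vartheta$, and $d\nu=\frac r2d\mu$ on $(0,\infty)$. Since $D\vartheta=sc$,
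\[
h=\int s^2d\nu,\quad Dh=\int2s^2c^2d\nu,\quad P=\int8s^3c^3d\nu,\quad DP=\int6s^2c^2\sin4\vartheta\,d\nu .
\]
As $sc\le\frac12$ and $sc^3\le\frac{3\sqrt3}{16}<\frac13$, every $\mu\in\cM$ satisfies
\begin{equation}\label{eq:pt}
0\le Dh\le2h,\qquad0\le P\le\min\big(\tfrac83h,\,2Dh\big),\qquad DP\le3Dh .
\end{equation}

\section{On the steady state}\label{sec:profile}

\subsection{The profile map}
Let $d>0$, and let $h$ be continuous with $h=O(x)$ at $0$ and $g=1+h$ nowhere zero. Following \cite{HQWW}, define
\begin{equation}\label{eq:map}
\begin{gathered}
q(x)=\exp\Big(-2\int_0^x\frac{h}{g}\frac{dy}y\Big),\qquad v=\frac{xq}{g},\\
R_dh(x)=d\int_0^1t^{d-1}\Big(\frac{q(tx)}{q(x)}\Big)^{\frac{d-1}2}\frac{q(tx)}{g(tx)^2}\,dt .
\end{gathered}
\end{equation}
Then $R_dh(0)=1$, and with $\om=xR_dh$ we have
\begin{equation}\label{eq:ode}
gD\om+(d-1)\om=dv,\qquad gD(x^2q)=2x^2q,\qquad gDv=(1-h-Dh)v .
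\end{equation}
The last identity holds wherever $h$ is differentiable. Moreover, $\om$ is the only solution of the first equation that is $O(x)$ at $0$.

Suppose that $f=R_dh$, $h=Tf$ and $\frac2\pi\int_0^\infty f=2d-1$, with $d>1$. The velocity of $\om$ is then $x(g-2d)$. So \eqref{eq:prof} is solved by
\begin{equation}\label{eq:back}
\Om=\frac{\om}{d-1},\quad\Theta=\frac{d\,x^2q}{2(d-1)^2},\quad\lam=\frac{2d}{d-1},
\end{equation}
and we have $V=dv/(d-1)^2$ and $\lam x+U=xg/(d-1)$.

Now let $h=h_\mu$, and let $X(t)$ solve $X'=-Xg(X)$, $X(0)=x$. Integrating \eqref{eq:ode} along this flow gives
\begin{equation}\label{eq:flow}
\om(x)=d\int_0^\infty e^{-(d-1)t}v(X(t))\,dt .
\end{equation}
Since $gDv\le v$, we have $v(X(t))\ge e^{-t}v(x)$. Hence
\begin{equation}\label{eq:order}
v\le\om,\qquad gD\om=\om+d(v-\om)\le\om .
\end{equation}

\begin{lem}\label{lem:inv}
If $\int r\,d\mu<\infty$, $h=h_\mu$ and $d>0$, then $v/x$ and $R_dh$ belong to $\cK$.
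\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of functions $F$ that are holomorphic in $\C\setminus(-\infty,0]$ and positive on $(0,\infty)$, with $F(0+)=1$ and $\Im F\le0$ in the upper half-plane. By the representation theorem for Stieltjes functions \cite[Chapter 7]{SSV}, each $F\in\mathcal S$ is the average of the functions $(1+az)^{-1}$, $a\ge0$, against a probability measure. Since
\[
\frac1{(1+az)(1+bz)}=\int_0^1\frac{dt}{(1+(ta+(1-t)b)z)^2},
\]
we have $F_1(x^2)F_2(x^2)\in\cK$ whenever $F_1,F_2\in\mathcal S$.

In this proof we regard $g$ and $q$ as functions of $z=x^2$:
\[
g(z)=1+\int\frac{z}{r^2+z}\,d\nu(r),\qquad\log q(z)=-\int_0^z\Big(1-\frac1{g(z')}\Big)\frac{dz'}{z'} .
\]
The measure $\nu$ is finite, and we may assume $\nu\ne0$. Then $\Im g>0$ in the upper half-plane. In each sector $|\arg z|\le\phi<\pi$, the function $g$ is bounded, equals $1+O(|z|^{1/2})$ near $0$, and tends to $g(\infty)\in(1,\infty)$ at infinity.

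Along the ray $\arg z=\phi\in(0,\pi)$, the function $\Im\log q$ decreases from $0$, because $\Im(1/g)<0$. Integrating over large circular arcs shows that its limit is $-(1-1/g(\infty))\phi$. Therefore
\begin{equation}\label{eq:arg}
-\arg z\le\Im\log q(z)\le0\qquad(\Im z>0).
\end{equation}

The function $\zeta=X^2$ solves $\zeta'=-2\zeta g(\zeta)$, $\zeta(0)=z$. If $\Im z>0$, then $\arg\zeta$ decreases in time. It cannot reach $0$, since the positive axis is invariant. As $g$ is bounded in the sector, the solution is global, is holomorphic in $z$, and satisfies $0<\arg\zeta\le\arg z$. For fixed $t\ge0$, put
\[
F_1=e^t(\zeta/z)^{1/2}q(\zeta),\qquad F_2=1/g(\zeta).
\]
Both are positive for $z>0$ and tend to $1$ as $z\downarrow0$. Clearly $F_2\in\mathcal S$. By \eqref{eq:arg}, $\arg F_1$ lies between $-\frac12(\arg z+\arg\zeta)>-\pi$ and $0$, so $F_1\in\mathcal S$ too.

At $t=0$ we have $F_1F_2=v/x$. Formula \eqref{eq:flow} reads $R_dh=\int_0^\infty F_1F_2\cdot de^{-dt}\,dt$, an average against a probability density. The set $\{f_\mu:\mu\in\cM\}$ is convex and compact, so it contains $R_dh$. Finally, $R_dh(0+)=1$.
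\end{proof}

\subsection{Existence}
For $0<N\le\infty$, let $\mu^N$ be the image of $\mu$ under $r\mapsto\min(r,N)$. We call $\mu\in\cM$ an \emph{$N$-solution} if $\mu^N$ has finite first moment and
\begin{equation}\label{eq:fix}
f_\mu=R_dh,\qquad\text{where}\quad h=h_{\mu^N},\quad2d=1+h(\infty).
\end{equation}
Let $N<\infty$. By Lemma \ref{lem:inv}, $R_dh=f_{\mu'}$ for a unique $\mu'\in\cM$. Both $d$ and $h(x)$ depend continuously on $\mu$. Since $0\le h\le x/4$ and $\frac12\le d\le\frac12+\frac N4$, dominated convergence in \eqref{eq:map} shows that $\mu\mapsto\mu'$ is continuous. The Schauder--Tychonoff theorem gives an $N$-solution for each finite $N$.

\begin{lem}\label{lem:cpt}
Let $\mu_j$ be $N_j$-solutions, where $N_j\to\infty$ and $N_j=\infty$ is allowed. A subsequence converges to an $\infty$-solution $\mu$, and along it $d_j\to d>1$. Moreover, $\int r^{1+\delta}d\mu<\infty$ for some $\delta>0$.
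\end{lem}

\begin{proof}
The kernel of $h_\mu(x)$ decreases in $r$ for $r\ge x$. Thus $h_{\mu_j}\le h_j$ on $(0,N_j)$. There, \eqref{eq:order} and \eqref{eq:pt} give
\[
\frac{h_j}{g_j}\,\om_j\le\om_j-D\om_j\le\frac83h_j .
\]
Since $\mu_j(\{0\})=0$, we have $h_j>0$. Hence $v_j\le\om_j\le\frac83g_j$ on $(0,N_j)$.

Pass to a subsequence with $\mu_j\to\mu$. Then $\om_j\to\om=xf_\mu$, $h_j\to h=h_\mu$ and $v_j\to v$ pointwise, so
\[
v\le\om\le\tfrac83g\qquad\text{on }(0,\infty).
\]
Suppose that $g\le2$ everywhere. Then $\om$ is bounded, so $\mu(\{\infty\})=0$. Also $gv=xq$ is nondecreasing, because $D\log(xq)=2/g-1$. So $\om\ge v\gtrsim1$ for $x\ge1$, and \eqref{eq:mass} gives $h(\infty)=\infty$. This is a contradiction.

Consequently there are $x_1$ and $\delta\in(0,\frac14)$ such that $2/g_j\le1-4\delta$ on $[x_1,\infty)$ for large $j$. This has two consequences. First, $1/d_j\le1-4\delta$. Second, $v_j\le xq_j\le Cx^{-\delta}$ on $(0,\infty)$, uniformly in $j$. Since $g_j\le2d_j$, the flow satisfies $X(t)\ge xe^{-2d_jt}$, and \eqref{eq:flow} yields
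\[
\om_j\le\frac{d_j\,Cx^{-\delta}}{d_j-1-2\delta d_j}\le\frac{C}{2\delta}x^{-\delta}.
\]
Thus $\mu_j([x,\infty])\le4f_{\mu_j}(x)\lesssim x^{-1-\delta}$ uniformly in $j$. It follows that $\int\min(r,N_j)\,d\mu_j\to\int r\,d\mu$, that is, $2d_j\to1+h(\infty)$. We can now pass to the limit in \eqref{eq:fix}. The moment bound holds with $\delta/2$ in place of $\delta$.
\end{proof}

By Lemma \ref{lem:cpt}, $\infty$-solutions exist, and the supremum of their parameters $d$ is finite and attained. \emph{We fix an $\infty$-solution with the largest $d$}, write $f=f_\mu$, and define the profile by \eqref{eq:back}. Maximality is used only in Section \ref{sec:cont}.

\subsection{Proof of Theorem \ref{thm2}(a)}
\emph{Decay.} We have $2d-g=\int c^2d\nu\lesssim x^{-\delta}$. By \eqref{eq:ode}, for $x\ge1$,
\[
x^2q\asymp x^{1/d},\qquad v\asymp x^{1/d-1}=x^{-2/\lam}.
\]
The function $I=(x^2q)^{(d-1)/2}\asymp x^{1/\lam}$ satisfies $D(I\om)=dIv/g\asymp x^{-1/\lam}$. So $I\om$ increases to a finite limit, and $\om\asymp x^{-1/\lam}$.

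\emph{Smoothness.} The derivative $\om_x=(dq/g-(d-1)f)/g$ is bounded, so $\om\in C^{0,1/2}_{loc}(\R)$. Suppose that $\om\in C^{j,1/2}_{loc}$. Then $H\om\in C^{j,1/2}_{loc}$ by Privalov's theorem. The same regularity passes in turn to
\[
h(x)=\int_0^1\big(H\om(tx)-H\om(0)\big)dt,\qquad\log q(x)=-2\int_0^1\frac hg(tx)\frac{dt}t,\qquad f=R_dh,
\]
and hence to $\om_x$. By induction the profile is smooth.

Since $|D^jc^2|\lesssim_jc^2$, Lemma \ref{lem:inv} gives $|D^j\Om|\lesssim_j\Om$ and $|D^jV|\lesssim_jV$ for $x>0$. Likewise $|D^j(U/x)|\lesssim_j2d-g$. Hence, for some $\delta>0$ and all $j\ge0$,
\begin{equation}\label{eq:symb}
|Z_j\Om|+|Z_jV|\lesssim_j\jx^{-1/\lam},\qquad|Z_jU|\lesssim_j\jx^{1-\delta},\qquad|DV|\lesssim|V| .
\end{equation}

\emph{The exponent.} As $1<d<\infty$, we have $\lam>2$. Let $A=2d-1$. Integrate the first equation of \eqref{eq:ode} against $dx/x$. Since $Dg\ge0$ and $2v=(x^2q)_x$,
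\[
(d-1)\frac{\pi A}2=(d-1)\int_0^\infty f\,dx\ge d\int_0^\infty\frac vx\,dx=\frac d2\int_0^\infty q\,dx .
\]
From $h\le\min(x/4,A)$ we get $q\ge(1+x/4)^{-2}$, and also $q\ge(2d)^{-2}(x/4A)^{-2+1/d}$ for $x\ge4A$. Thus
\[
\int_0^\infty q\,dx\ge\frac{2A}d+\frac A{d(d-1)}=\frac{A^2}{d(d-1)} .
\]
So $\pi(d-1)^2\ge2d-1$, which is the inequality $\lam^2\le4+4\pi$. \qed

\section{Uniqueness of the self-similar profile}\label{sec:uni}

We first freeze $d$ and show that $f$ is an attracting fixed point of the map
\[
\Phi(d,f)=R_d(Tf).
\]
The remaining scalar equation for $d$ is then handled by analyticity.

\subsection{Pointwise estimates of the profile}
Dividing the first equation of \eqref{eq:ode} by $d+h$ leads to the coefficients
\[
\al=\frac g{d+h}\in(0,1),\qquad a_1=\frac{dv}{d+h},\qquad a_2=\frac{d\,D\om}{d+h}.
\]

\begin{lem}\label{lem:apriori}
We have $a_1\le\min(g,\frac43)$ and $|a_2|\le\frac54$.
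\end{lem}

\begin{proof}
Both functions vanish at $0$ and at $\infty$, and $g$ is bounded, so the extrema below are attained. By \eqref{eq:ode},
\[
a_1=\om-\al P,\qquad gD\log a_1=1-h-(1+\al)Dh,\qquad gD\al=\al(1-\al)Dh .
\]
Computing $a_1-Da_1$ from each of the first two identities gives
\begin{equation}\label{eq:key}
\frac{a_1}g\big(2h+(1+\al)Dh\big)=(1-\al)\Big(1+\frac{\al Dh}g\Big)P+\al DP .
\end{equation}
We estimate the right side by \eqref{eq:pt}.

At a maximum of $a_1/g$ we have $1=h+(2+\al)Dh$. So $g\ge(3+\al)Dh$, and $\al Dh/g\le\frac14$. Also $P\le\frac35\cdot\frac83h+\frac25\cdot2Dh=\frac45(2h+Dh)$ and $DP\le2h+2Dh$. The right side of \eqref{eq:key} is therefore at most $2h+(1+\al)Dh$. Thus $a_1\le g$.

At a maximum of $a_1$ we have $1=h+(1+\al)Dh$, so the left side of \eqref{eq:key} equals $a_1$. At this point \eqref{eq:pt} gives
\[
g\ge2Dh,\qquad1\ge\big(\tfrac32+\al\big)Dh,\qquad1\ge\big(\tfrac38+\tfrac{1+\al}2\big)P\ge\tfrac78\big(1+\tfrac\al2\big)P .
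\]
Hence $a_1\le\frac87(1-\al)+\frac{6\al}{3+2\al}\le\frac43$. The last inequality is equivalent to $24\al^2-23\al+6\ge0$, and this quadratic has negative discriminant.

At a maximum of $ga_1$ we have $1=h+\al Dh$, so $g\le2$ there. Thus $ga_1\le\frac83$ everywhere.

Next, $gD\om=v-(d-1)(\om-v)\le v$, so $a_2\le a_1/g\le1$. For the lower bound, we use
\[
4(3y^2-1)\le5(1+y^2)\min(y,y^3),\qquad y\ge0 .
\]
For $y\le1$ this follows from $5y^5+5y^3+4\ge10y^4+4\ge12y^2$. For $y\ge1$ the difference of the two sides is $(y-\frac32)^2(5y+3)+\frac{11}4(y-1)$. Taking $y=x/r$, and noting that $2h-Dh=\int2s^4d\nu$, we obtain
\[
-D\om=\int\frac{2y(3y^2-1)}{(1+y^2)^3}\,d\nu\le\frac54\min(Dh,\,2h-Dh).
\]
Suppose that $\min a_2<-\frac54$. At the minimum point, $-D\om>\frac54$, so $1<Dh<2h-1$. There we also have $gD^2\om=\al\,Dh\,D\om$. Applying $D$ to the first equation of \eqref{eq:ode}, we find at this point
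\[
-a_2=\frac{d}{d-1+(1+\al)Dh}\cdot\frac{a_1(h+Dh-1)}g\le\frac83\cdot\frac{3g-5}{g^2}\le\frac83\cdot\frac9{20}=\frac65 .
\]
This is a contradiction.
\end{proof}

\subsection{Weighted $L^2$ estimates}
In the rest of this section, functions in $Y$ may be complex valued.

\begin{lem}\label{lem:holo}
The map $\Phi$ is holomorphic from a neighborhood of $(d,f)$ in $\C\times Y$ to $Y$. The derivative $\Phi'=\pa_f\Phi(d,f)$ is compact, and every function in its range is $O(x)$ at $0$.
\end{lem}

\begin{proof}
Let $(\tilde d,\tilde f)$ be within a small distance $\eta$ of $(d,f)$, and let $F=\Phi(\tilde d,\tilde f)$. Powers in \eqref{eq:map} are defined through $\log\tilde q$. By Lemma \ref{lem:T}(ii), $|\tilde g-g|\lesssim\eta\min(x,1)$. Hence $|\log\tilde q-\log q|\lesssim\eta\log(2+x)$, while $|\log q|\lesssim\log(2+x)$.

So the integrand of $F$ in \eqref{eq:map} is bounded by $Ct^{-\eta}\jx^{C\eta}$ times the integrand of $f$. The latter is at most $1$, since $x^2q$ is increasing and $d>1$. Splitting the integral at $t=\jx^{-2}$ gives
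\[
|F|\lesssim\jx^{-1-1/\lam+C\eta}\le\jx^{-6/5}
\]
for small $\eta$, because $\lam<5$. Formula \eqref{eq:map} also gives $|F-1|\lesssim x$. The equation $x\tilde gF_x=\tilde d(\tilde q/\tilde g-F)-\tilde hF$ then gives $|F_x|\lesssim1$.

By the Arzel\`a--Ascoli theorem, $\Phi$ has relatively compact range in $Y$. Each value $F(x)$ is holomorphic in $(\tilde d,\tilde f)$, so the bounded map $\Phi$ is holomorphic. Cauchy's formula gives both claims about $\Phi'$.
\end{proof}

Write $\|F\|^2=\int_0^\infty|F|^2x^{-4}dx$, with inner product $\la\cdot,\cdot\ra$. If $\|F\|$ and $\|DF\|$ are finite, and $\psi$ is real with $\psi,D\psi$ bounded, integration by parts gives
\begin{equation}\label{eq:ibp}
2\Re\la\psi DF,F\ra=\la(3\psi-D\psi)F,F\ra .
\end{equation}

\begin{lem}\label{lem:contr}
The spectral radius of $\Phi'$ on $Y$ is less than $1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:holo}, the nonzero spectrum consists of eigenvalues, and the eigenfunctions are $O(x)$ at $0$. It therefore suffices to take $\dot f\in Y$ with $\dot f=O(x)$ and $\|x\dot f\|=1$, and to prove that $\dot\om=x\Phi'\dot f$ satisfies $\|\dot\om\|<1$.

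Let $\dot h=T\dot f$. By Lemma \ref{lem:T}(iii), $\|\dot h+D\dot h\|=1$ and $\|\dot h\|\le\frac25$. The variation of $\log v$ is $\chi=-\dot h/g-2\int_0^x\dot hg^{-2}\,dy/y$. Linearizing \eqref{eq:ode} gives
\begin{equation}\label{eq:linst}
D\chi=-\frac{\dot h+D\dot h}g-B\dot h,\qquad\al D\dot\om+(1-\al)\dot\om=a_1\chi-\frac{a_2}d\dot h,
\end{equation}
where $B=(1-h-Dh)/g^2$. We have $\|\chi\|<\infty$ by Hardy's inequality and $\|\dot\om\|<\infty$ by Lemma \ref{lem:holo}. By \eqref{eq:linst}, $\|D\chi\|$ and $\|D\dot\om\|$ are finite too.

\emph{Estimate of $\chi$.} Let $G=\min(g,\frac43)$. Then $|B|\le G^{-2}$, since $B\le g^{-2}$ and $-B\le(3g-4)/g^2\le\frac9{16}$. By \eqref{eq:ibp} and Young's inequality,
\[
3\|\chi\|^2\le2\|\chi/g\|+\tfrac45\|B\chi\|\le\tfrac32\|\chi/g\|^2+\tfrac23+\tfrac12\|B\chi\|^2+\tfrac8{25}.
\]
Thus
\begin{equation}\label{eq:chi}
\la m\chi,\chi\ra\le\frac{74}{75},\qquad m=3-\frac3{2g^2}-\frac1{2G^4}\ge1 .
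\end{equation}
We claim that
\begin{equation}\label{eq:m}
G^2/m\le1-h/(4g).
\end{equation}
With $y=1/g$, this says that
\[
y^2(3+y)(6-3y^2-y^4)\ge8\ \text{ on }[\tfrac34,1],\qquad(3+y)\big(6-3y^2-\tfrac{81}{256}\big)\ge\tfrac{128}9\ \text{ on }[0,\tfrac34].
\]
Both left sides are log-concave, so it is enough to check the endpoints. The first exceeds $8.4$ at $\frac34$ and equals $8$ at $1$. The second exceeds $14.9$ at both ends. This proves \eqref{eq:m}.

\emph{Estimate of $\dot\om$.} Using $Dh\le2h$ and $(d+h)^2\ge4(d-1)g$, we have
\[
\al-D\al=\frac1d+\frac{(d-1)h}{d(d+h)}-\frac{(d-1)Dh}{(d+h)^2}\ge\frac1d-\frac{(d-1)h}{(d+h)^2}\ge\frac1d-\frac h{4g}.
\]
Pair the second equation of \eqref{eq:linst} with $2\dot\om$. By \eqref{eq:ibp} and Lemma \ref{lem:apriori},
\[
\Big\la\Big(2+\frac1d-\frac h{4g}\Big)\dot\om,\dot\om\Big\ra\le\la m\chi,\chi\ra+\Big\la\frac{G^2}m\dot\om,\dot\om\Big\ra+\frac2d\cdot\frac54\cdot\frac25\|\dot\om\| .
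\]
With \eqref{eq:chi} and \eqref{eq:m}, this gives $(1+\frac1d)\|\dot\om\|^2\le\frac{74}{75}+\frac1d\|\dot\om\|$. Hence $\|\dot\om\|<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(b)}\label{sec:cont}
By Lemma \ref{lem:contr}, $\Phi'$ has norm less than $1$ for an equivalent norm on $Y$. So there is a small closed ball $\mathcal B$ about $f$ that $\Phi(\tilde d,\cdot)$ maps into itself as a contraction, uniformly for complex $\tilde d$ near $d$. The unique fixed point $f_{\tilde d}\in\mathcal B$ is the limit of the iterates of $f$, and is holomorphic in $\tilde d$. Consider the holomorphic function
\[
\Delta(\tilde d)=\frac2\pi\int_0^\infty f_{\tilde d}\,dx-(2\tilde d-1),\qquad\Delta(d)=0 .
\]
For real $\tilde d$, the iterates stay in $\cK$ by \eqref{eq:mass} and Lemma \ref{lem:inv}, so $f_{\tilde d}\in\cK$. A real zero of $\Delta$ therefore gives an $\infty$-solution. Since $d$ is maximal, $\Delta$ has no real zero $\tilde d>d$. Thus $\Delta\not\equiv0$, and $d$ is an isolated zero.

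Now let $(\tilde\Om,\tilde\Theta,\tilde\lam)$ be any profile with $\|(\tilde\Om-\Om)/x\|_Y$ small. Divide the second equation of \eqref{eq:prof} by $x^2$ and let $x\to0$. This gives $\tilde\lam+\tilde U_x(0)=(\tilde\lam-2)/2$, that is,
\begin{equation}\label{eq:lamid}
\tilde\lam=\frac4\pi\int_0^\infty\frac{\tilde\Om}x\,dx-2 .
\end{equation}
So $\tilde d=\tilde\lam/(\tilde\lam-2)$ is close to $d$. After a dilation by a factor close to $1$, the function $\tilde f=(\tilde d-1)\tilde\Om/x$ satisfies $\tilde f(0)=1$. Such dilations are uniformly bounded on $Y$ and move $f$ only slightly, so $\tilde f\in\mathcal B$.

By \eqref{eq:lamid}, $\frac2\pi\int_0^\infty\tilde f=2\tilde d-1$, and hence $\tilde\lam x+\tilde U=x(1+T\tilde f)/(\tilde d-1)$. Equations \eqref{eq:prof} now show that $\tilde\Theta$ is a multiple of $x^2\tilde q$, and then that $\tilde f$ is a multiple of $\Phi(\tilde d,\tilde f)$. The last two functions both equal $1$ at $0$. Hence $\tilde f=f_{\tilde d}$ and $\Delta(\tilde d)=0$, so $\tilde d=d$ and $\tilde f=f$. The first equation of \eqref{eq:prof} then gives $\tilde\Theta=\Theta$. \qed

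\section{Linear stability}\label{sec:lin}

Let $b=\lam x+U=xg/(d-1)$. Write $W=\Psi+w$, and from now on let $u$ be the velocity of $w_1$. Then \eqref{eq:dyn} reads $w_\tau=\cL w+\cN(w)$, where
\[
\cL w=-bw_x+\begin{pmatrix}-w_1+w_2-u\Om_x\\-(2+U_x)w_2-(uV)_x\end{pmatrix},\qquad\cN(w)=-uw_x-\begin{pmatrix}0\\u_xw_2\end{pmatrix}.
\]

In the variable $\sigma=\operatorname{arsinh}x$ we have $\pa_\sigma=Z_1$, and $\|w\|_k$ is equivalent to the $H^k(d\sigma)$ norm of $\jx^{1/(2\lam)}w$. The usual facts about $H^k(\R)$ therefore apply. Odd $C_c^\infty$ pairs are dense in $X_k$. The norm $\|w\|_k$ controls $\|Z_jw\|_\vp$ for $j\le k$ and $\|Z_jw\|_\infty$ for $j<k$. For $k\ge1$ it is an algebra norm, up to a constant. By \eqref{eq:symb}, $\Psi\in X_k$ for all $k$. By Lemma \ref{lem:H},
\begin{equation}\label{eq:u}
\|u_x\|_k+\|u/\jx\|_{k+1}\lesssim\|w\|_k .
\end{equation}

\begin{lem}\label{lem:lin}
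For each sufficiently large $k$ there is a compact operator $K$ from $X_k$ to a Hilbert space such that $\|Kw\|\lesssim\|w\|_{k-1}$ and
\[
\la\cL w,w\ra_k\le-\tfrac1{16}\|w\|_k^2+\|Kw\|^2,\qquad w\in X_{k+1}.
\]
\end{lem}

\begin{proof}
Call a term \emph{lower order} if it is a continuous function vanishing at infinity, multiplied by $u/\jx$, $Z_jw_i$ or $Z_ju_x$ with $j<k$. By \eqref{eq:u}, its $L^2(\vp)$ norm is at most $C\|w\|_{k-1}$. By Rellich's theorem, it defines a compact map $X_k\to L^2(\vp)$.

Let $F=Z_kw$. By the Leibniz rule and \eqref{eq:symb}, $Z_k\cL w$ equals
\[
Q=-bF_x-k\Big(b_x-\frac{xb}{\jx^2}\Big)F+\begin{pmatrix}-F_1+F_2\\-(2+U_x)F_2-VZ_kHw_1\end{pmatrix}
\]
plus lower order terms. The monotonicity of $g$ provides damping:
\[
b_x-\frac{xb}{\jx^2}=\frac1{d-1}\Big(\frac g{\jx^2}+Dg\Big)\ge\frac1{(d-1)\jx^2}.
\]
After integration by parts, the transport term contributes $(b\vp)_x/(2\vp)$, which tends to $\frac12$ at infinity. For the constant coefficients we use
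\[
\tfrac12|F|^2-F_1^2+F_1F_2-2F_2^2\le-\tfrac14|F|^2 .
\]
By Lemma \ref{lem:H}, with $C_H$ independent of $k$,
\[
|\la VZ_kHw_1,F_2\ra_\vp|\le\tfrac1{16}\|F_1\|_\vp^2+4C_H^2\|VF_2\|_\vp^2 .
\]
Altogether,
\[
\la Q,F\ra_\vp\le\int_\R\Big(-\frac3{16}+e(x)-\frac k{(d-1)\jx^2}\Big)|F|^2\vp\,dx,
\]
where $e=|(b\vp)_x/(2\vp)-\frac12|+|U_x|+4C_H^2V^2$. This function is continuous, vanishes at infinity, and does not depend on $k$. For large $k$ the bracket is at most $-\frac18$ everywhere.

Without derivatives, the same computation bounds $\la\cL w,w\ra_\vp$ by $-\frac14\|w\|_\vp^2$ plus pairings of $w$ with lower order terms. Let $K$ be a large multiple of the finite list of all lower order terms. Young's inequality completes the proof.
\end{proof}

Fix $k\ge2$ such that Lemma \ref{lem:lin} holds for $k$ and $k+1$. We have $b\pa_x=(b/\jx)\pa_\sigma$, and $b/\jx$ is bounded together with all its $\sigma$-derivatives. So $-b\pa_x$ generates a strongly continuous semigroup on $X_k$, by composition with the flow. The odd $C_c^\infty$ pairs are dense and invariant, hence a core. The rest of $\cL$ is bounded by \eqref{eq:symb} and \eqref{eq:u}. Thus $\cL-K^*K$ is a generator, and by Lemma \ref{lem:lin} its semigroup has norm at most $e^{-\tau/16}$.

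We use the following standard fact \cite[Section V.3]{EN}. Suppose that $\cL$ is a compact perturbation of the generator of an exponentially decaying semigroup. Then there is a finite rank projection $\Pi$ commuting with $e^{\tau\cL}$, such that the eigenvalues of $\cL$ on the range of $\Pi$ have nonnegative real part, and $e^{\tau\cL}(1-\Pi)$ decays exponentially.

We may therefore fix $\kappa\in(0,\frac1{32})$ and, by the Jordan normal form, a Euclidean norm $|\cdot|$ on $\Pi X_k$ such that
\begin{equation}\label{eq:split}
\|e^{\tau\cL}(1-\Pi)w\|_k\le Ce^{-2\kappa\tau}\|w\|_k,\qquad\cL\xi\cdot\xi\ge-\tfrac\kappa2|\xi|^2\quad(\xi\in\Pi X_k).
\end{equation}

\section{Nonlinear stability and finite time blowup}\label{sec:non}

We prove Theorem \ref{thm2}(c). For $w\in X_{k+2}$,
\begin{equation}\label{eq:N}
\|\cN(w)\|_k\lesssim\|w\|_{k+1}^2,\qquad|\la\cN(w),w\ra_{k+1}|\lesssim\|w\|_{k+1}^3 .
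\end{equation}
The first bound follows from \eqref{eq:u} and the algebra property. In the second, the only term with too many derivatives contains $u\pa_x^{k+2}w$. We integrate it by parts and use $|u/x|\le\|u_x\|_\infty$. In every other product, one factor is bounded in $L^\infty$ and the other in $L^2(\vp)$.

We need only the classical local theory for \eqref{eq:HL}, which follows from the $H^m$ energy method \cite[Chapter 3]{MB}. Odd data $(\om_0,\theta_{0,x})\in C_c^\infty$ have a unique smooth, compactly supported solution, which depends continuously on the data. It continues as long as the velocity gradient and the $C^1$ norms of $\om_{phy}$ and $\pa_x\theta_{phy}$ stay bounded. On bounded intervals of $\tau$, these quantities are controlled by $\|w\|_{k+1}$. For such solutions, $w=W-\Psi$ is $C^1$ in time with values in every $X_j$, which justifies the computations below.

\subsection{The initial data}
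The image under $\Pi$ of the odd $C_c^\infty$ pairs is a dense subspace of $\Pi X_k$, hence all of it. So there is a linear map $J$ from $\Pi X_k$ to such pairs with $\Pi J\xi=\xi$. Let $E$ be its range. By density, there are $W_*$ with $\e=\|W_*-\Psi\|_{k+1}$ as small as we like. For $|\xi|\le\e$, take
\[
W_0=W_*+J\big(\xi-\Pi(W_*-\Psi)\big).
\]
Then $\Pi w(0)=\xi$ and $\|w(0)\|_{k+1}\le C\e$.

\subsection{The bootstrap argument}
Let $M\ge1$ and $M^3\e\le1$. Suppose that on some interval $[0,\tau_1]$,
\begin{equation}\label{eq:boot}
|\Pi w|\le\e e^{-\kappa\tau},\qquad\|w\|_{k+1}\le M\e e^{-\kappa\tau}.
\end{equation}
The constants below do not depend on $M$. Duhamel's formula for $(1-\Pi)w$, with \eqref{eq:split} and \eqref{eq:N}, gives
\[
\|w\|_k\le C\e e^{-\kappa\tau}+CM^2\e^2\tau e^{-2\kappa\tau}\le C\e e^{-\kappa\tau}.
\]
Lemma \ref{lem:lin} at level $k+1$ and \eqref{eq:N} then give
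\[
\frac d{d\tau}\|w\|_{k+1}^2+\frac18\|w\|_{k+1}^2\le C\|w\|_k^2+C\|w\|_{k+1}^3\le C\e^2e^{-2\kappa\tau}.
\]
So $\|w\|_{k+1}\le C_1\e e^{-\kappa\tau}$ for some $C_1\ge1$. Fix $M=2C_1$. By continuity, as long as the first bound in \eqref{eq:boot} holds, so does the second, and the solution continues.

\subsection{Choice of $\xi$}
If $\Pi=0$, we are done. Otherwise, suppose that for every $|\xi|\le\e$ the function $p(\tau)=e^{\kappa\tau}\Pi w(\tau)$ reaches the sphere $|p|=\e$, at a first time $\tau(\xi)\ge0$. At that time, by \eqref{eq:split} and \eqref{eq:N},
\[
\frac12\frac d{d\tau}|p|^2\ge\frac\kappa2\e^2-CM^2\e^3>0,
\]
provided $\e_0$ is small. The crossing is transversal, so $\tau(\xi)$ is continuous. Then $\xi\mapsto p(\tau(\xi))$ is a continuous retraction of a ball onto its boundary, which contradicts Brouwer's theorem. So for some $\xi$ the bounds \eqref{eq:boot} hold for all time. This proves \eqref{eq:conv}. \qed

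\medskip
In particular $W\to\Psi$ uniformly. By \eqref{eq:resc}, the physical solution is smooth for $t<1$, and $(1-t)\|\om_{phy}(t)\|_\infty\to\|\Om\|_\infty>0$. It therefore blows up at $T=1$, on the shrinking length scale $(1-t)^\lam$.

\section{H\"older regularity of the blowup solution}\label{sec:hol}

As in \cite{CHH}, we compare $W_2$ with the profile. For $x>0$, the ratio $\rho=W_2/V$ satisfies
\[
\rho_\tau+(b+u)\rho_x=-\Big(u_x+\frac ux\,\frac{DV}V\Big)\rho .
\]
By \eqref{eq:symb}, \eqref{eq:u} and \eqref{eq:conv}, the coefficient on the right is $O(e^{-\kappa\tau})$, uniformly in $x$. Initially $\rho$ is bounded, because $W_2(\cdot,0)$ is odd, smooth and compactly supported, while $V\asymp x$ on bounded sets. Integrating along characteristics gives $|W_2|\lesssim V\lesssim x^{-2/\lam}$ for all $\tau$.

By \eqref{eq:resc}, this means $|\pa_x\theta_{phy}(x,t)|\lesssim|x|^{-2/\lam}=|x|^{\gamma-1}$, uniformly for $t<1$. Integration bounds the $C^\gamma$ seminorm. The supremum norm of $\theta_{phy}$ is conserved.

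Finally, let $\ell=(1-t)^\lam$. Then
\[
\frac{\theta_{phy}(\ell,t)-\theta_{phy}(0,t)}{\ell^\beta}=(1-t)^{-\lam(\beta-\gamma)}\int_0^1W_2(x,\tau)\,dx,
\]
and the integral tends to $\Theta(1)>0$. This proves (d) and completes the proof of Theorem \ref{thm2}. \qed

\section{Concluding remarks}\label{sec:con}

The representation of the profile by a positive measure gives existence through Lemma \ref{lem:inv}, local uniqueness through \eqref{eq:pt}, and the damping in Lemma \ref{lem:lin}. Two conclusions of \cite{CHH} remain outside this argument. The sharp value of $\lam$ would require locating the zero of $\Delta$, which we only show to be isolated. Stability in a full ball would require showing that the range of $\Pi$ contains only the modes generated by the symmetries of \eqref{eq:HL}. For both, the computer-assisted proof is still the only one we know.

\appendix
\section{Properties of the Hilbert transform}

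For $\om=xf$ we have $u_x(0)=-\frac2\pi\int_0^\infty f$. So \eqref{eq:BS} gives
\[
Tf(x)=\frac1\pi\int_0^\infty\Gamma(y/x)f(y)\,dy,\qquad\Gamma(t)=2-t\log\Big|\frac{1+t}{1-t}\Big| .
\]

\begin{lem}\label{lem:T}
(i) For $0<r<\infty$, $T$ maps $r^4(r^2+x^2)^{-2}$ to $\frac12rx^2(r^2+x^2)^{-1}$.

(ii) We have $|Tf(x)|\lesssim\|f\|_Y\min(x,1)$.

(iii) Let $f\in Y$ be $O(x)$ at $0$, and let $h=Tf$. In the norm of $L^2(\R_+,x^{-4}dx)$, we have $\|h+Dh\|=\|xf\|$ and $\|h\|\le\frac25\|xf\|$.
\end{lem}

\begin{proof}
(i) We have $xf=-\frac{r^3}2\pa_x\frac r{r^2+x^2}$ and $H\frac r{r^2+x^2}=\frac x{r^2+x^2}$. So $u=-\frac{r^3x}{2(r^2+x^2)}$.

(ii) The kernel $\Gamma$ is integrable, so $|Tf|\lesssim x\|f\|_\infty$. It is bounded on $[0,\frac12]$, so also $|Tf|\lesssim\|f\|_{L^1}+x\sup_{y\ge x/2}|f(y)|\lesssim\|f\|_Y$.

(iii) Extend $\om=xf$ as an odd function, and let $p=h+Dh=H\om-H\om(0)$. The identity
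\[
\frac1{x-y}+\frac1y+\frac x{y^2}=\frac{x^2}{y^2(x-y)}
\]
and $\int_\R\om y^{-2}dy=0$ give $p=x^2H(\om/x^2)$. As $H$ is an isometry of $L^2(\R)$, we get $\|p\|=\|\om\|$. Finally, $h=\int_0^1p(t\,\cdot)\,dt$ and $\|p(t\,\cdot)\|=t^{3/2}\|p\|$, so Minkowski's inequality gives the factor $\frac25$.
\end{proof}

\begin{lem}\label{lem:H}
There is $C_H$ such that $\|Z_jHw\|_\vp\le C_H\|Z_jw\|_\vp$ for every $j\ge0$ and every $w$ with $\|w\|_j<\infty$. If $u(0)=0$, then $\|u/x\|_\vp\le2\|u_x\|_\vp$.
\end{lem}

\begin{proof}
The exponent of $\vp$ lies in $(-1,0)$, so $\vp$ is an $A_2$ weight and $H$ is bounded on $L^2(\vp)$ \cite[Chapter 7]{Duo}. Let $C_H$ be its norm. By density we may take $w\in C_c^\infty$. If $\int F=0$, then $H((x+i)F)=(x+i)HF$. Since $\pa_x^jw$ is orthogonal to polynomials of degree less than $j$,
\[
(x+i)^j\pa_x^jHw=H\big((x+i)^j\pa_x^jw\big).
\]
The first claim follows because $|x+i|=\jx$. For the second, write $u/x=\int_0^1u_x(t\,\cdot)\,dt$. As $\vp$ decreases in $|x|$, we have $\|u_x(t\,\cdot)\|_\vp\le t^{-1/2}\|u_x\|_\vp$.
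\end{proof}

\end{document}
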